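\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{The Heinz inequality for harmonic diffeomorphisms fails in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31B05, Secondary 30C55, 30C65}

\begin{abstract}
Heinz proved that the differential of a harmonic diffeomorphism of the
unit disk onto itself which fixes the origin is bounded below by an
absolute constant. We prove that there is no such inequality in any
dimension $n\ge3$. More precisely, for every smooth bounded convex domain
$\Omega\subset\R^n$, every constant in $\Omega$ is a locally uniform limit
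of harmonic diffeomorphisms of the closed unit ball onto
$\overline\Omega$. We also answer a question of Kalaj in the plane: the
Heinz inequality holds for a Jordan domain if and only if it is convex.
\end{abstract}
\maketitle

\section{Introduction and notation}

A mapping between domains of $\R^n$ is \emph{harmonic} if its components
are harmonic functions. We write $\nabla f$ for the differential of $f$,
$|\nabla f|$ for its operator norm, and $J_f$ for its determinant.

Let $B$ be the unit ball of $\R^n$ and $S$ its boundary. The Poisson
integral of a function or measure $g$ on $S$ is
$$P[g](x)=\int_S P(x,\xi)g(\xi)\,d\xi,\qquad
P(x,\xi)=\frac1{|S|}\,\frac{1-|x|^2}{|x-\xi|^n}.$$
The Poisson integral in a half-space $\HH$ is denoted by $P_\HH$. In a ball
or a half-space, $y$ always means the distance to the boundary. We use
Hopf's boundary point lemma and the local Schauder estimates at the
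boundary in their usual forms (\cite{GT}).

We write $x=(x',x_n)$ with $x'\in\R^{n-1}$. Let $\Theta$ be the unit sphere
of $\R^{n-1}$. The points of $S$ other than the poles $\pm e_n$ have
coordinates $(t,\theta)$, given by
$$\xi=(s\theta,t),\qquad \theta\in\Theta,\quad -1<t<1,\quad s=\sqrt{1-t^2}.$$
The curves $\theta=\mathrm{const}$ are called \emph{meridians}. If $Q$ is a
spherical cap, then $g_Q$ is the mean of $g$ over $Q$, and $4Q$ is the
concentric cap of four times the radius. The letters $c$ and $C$ denote
positive constants which may change from line to line.

\section{Background and statement of the main result}

By Lewy's theorem (\cite{Lewy}), a harmonic homeomorphism between plane
domains has non-vanishing Jacobian. Heinz (\cite{Heinz}) found a uniform
lower bound for the differential: if $f$ is a harmonic diffeomorphism of
the unit disk onto itself and $f(0)=0$, then
\begin{equation}\label{heinz}
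|f_z|^2+|f_{\bar z}|^2\ge \frac1{\pi^2}
\end{equation}
throughout the disk. The best constant at the origin is due to Hall
(\cite{Hall}). This inequality lies behind the curvature estimate for
minimal graphs (see \cite{Duren}). As Martio (\cite{Martio}) noticed, it
also makes every quasiconformal harmonic self-mapping of the disk
co-Lipschitz. Pavlovi\'c (\cite{Pav}) proved that these mappings are
bi-Lipschitz.

Kalaj (\cite{K03}) extended \eqref{heinz} to convex image domains $\Omega$,
in the form
\begin{equation}\label{convex}
|\nabla f|\ge c\,\dist(f(0),\partial\Omega).
\end{equation}
In \cite{K09} he proved that quasiconformal harmonic mappings of the disk
onto $C^{2,\alpha}$ Jordan domains, convex or not, are bi-Lipschitz.
Bo\v zin and Mateljevi\'c (\cite{BM20}) later treated $C^{1,\alpha}$
domains. The paper \cite{K09} ends by asking whether a lower bound for
$|\nabla f|$ holds for smooth non-convex domains without
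quasiconformality.

In dimensions $n\ge3$ there is no lower bound for the Jacobian. Wood
(\cite{Wood}) found a harmonic homeomorphism of $\R^3$ whose Jacobian
vanishes. Melas (\cite{Melas}) and Laugesen (\cite{Lau}) found
homeomorphisms of the sphere whose harmonic extensions are not
diffeomorphisms. These examples do not decide whether \eqref{heinz} has an
analogue, because \eqref{heinz} concerns only diffeomorphisms and only the
\emph{largest} stretching. Wood's mapping, for instance, has a linear
component.

Several positive results are known in space. Kalaj (\cite{K16}) proved a
sharp Heinz inequality at the boundary points of $B$ in every dimension.
Interior lower bounds for quasiconformal harmonic mappings were obtained by
Astala and Manojlovi\'c (\cite{AM}) for gradients in $\R^3$, and by
Bo\v zin and Mateljevi\'c (\cite{BM15}) for $K<3^{n-1}$. Recently Kalaj and
Zhu (\cite{KZ}) proved Lewy's theorem for all quasiconformal harmonic
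mappings in $\R^3$. By compactness, their theorem gives
$|\nabla f(0)|\ge c(K)$ for $K$-quasiconformal harmonic self-mappings of
the three-dimensional ball which fix the origin.

We show that no interior bound independent of the distortion exists in
space, for any smooth convex image.

\begin{theorem}[The main theorem]\label{main}
Let $n\ge3$, let $\Omega\subset\R^n$ be a bounded convex domain with
$C^\infty$ boundary, and let $p\in\Omega$. Then there are $C^\infty$
diffeomorphisms $f_j$ of $\overline B$ onto $\overline\Omega$, harmonic in
$B$, such that
$$f_j\to p\quad\text{and}\quad\nabla f_j\to0\qquad
\text{locally uniformly in }B.$$
If $\Omega$ is symmetric about $p$, then $f_j-p$ can be taken odd.
\end{theorem}

\begin{corollary}\label{ball}
For every $n\ge3$ and $\varepsilon\in(0,1)$ there is a $C^\infty$
diffeomorphism $f$ of $\overline B$ onto itself, harmonic in $B$, such that
$f(0)=0$ and
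$$|\nabla f(x)|<\varepsilon\qquad\text{for }|x|\le1-\varepsilon.$$
\end{corollary}

The question from \cite{K09} also has a negative answer, and the proof is
much shorter. Together with \eqref{convex}, the next theorem shows that the
Heinz inequality characterizes convexity in the plane.

\begin{theorem}\label{plane}
Let $\Omega\subset\mathbb C$ be a non-convex Jordan domain. Then there are a
point $a\in\Omega$ and harmonic diffeomorphisms $f_k$ of the unit disk onto
$\Omega$ such that $f_k(0)=a$ and $\inf|\nabla f_k|\to0$.
\end{theorem}

\section{The proof of the main theorem}

The construction has three stages. We first map $B$ onto a cylinder by a
harmonic mapping $(W,U)$ whose last component is almost constant on a large
compact set. Next we keep $W$ and replace $U$ by a harmonic function $V$
which is close to $U$ inside, but has only the two boundary values $\pm1$.
This is Lemma~\ref{twovalued}, the central step. The side of the cylinder
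now corresponds to a hypersurface of $S$, which has harmonic measure zero.
Finally we shrink the cylinder to a needle, and let a thin neighborhood of
this hypersurface cover the rest of $\Omega$.

Changing a mapping by many small oscillations of rapidly increasing
frequency is an idea of Nash (\cite{Nash}). Successive small-scale changes
of boundary values were used for harmonic functions in space by Bourgain
and Wolff (\cite{BW}). The difficulty here is to keep the Jacobian
positive, although it vanishes on most of the boundary.

\subsection{Three auxiliary facts}

Let $D$ be a ball or a half-space. Suppose that $H$ is $C^1$ near
$x\in\overline D$ and that $H\ge0$ on $\partial D$ near $x$. For $x\in D$
put $[H](x)=H(x)/y(x)$. For $x\in\partial D$ let $[H](x)$ be the limit of
$H/y$ along the inner normal. This limit is $+\infty$ if $H(x)>0$, and is
the inner normal derivative of $H$ if $H(x)=0$.

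\begin{lemma}\label{lsc}
Let $D_j$ be balls converging to $D$, and let $x_j\in\overline{D_j}$ tend
to $x$. Suppose that, near $x$, $H_j\to H$ in $C^1$ up to the boundary and
$H_j\ge0$ on $\partial D_j$. Then
$$\liminf_{j\to\infty}\,[H_j](x_j)\ge[H](x).$$
In particular, $[H]$ is lower semicontinuous.
\end{lemma}

\begin{proof}
This is clear if $x\in D$ or $H(x)>0$. Otherwise let $\xi_j\in\partial D_j$
be the point nearest to $x_j$. Since $H_j(\xi_j)\ge0$, the number
$[H_j](x_j)$ is at least the minimum on the segment from $\xi_j$ to $x_j$
of the derivative of $H_j$ in the inner normal direction. This minimum
tends to $[H](x)$.
\end{proof}

The second fact gives the sign of a Jacobian on $S$. Let $f$ be harmonic in
$B$ and smooth near $\xi\in S$. Suppose that $f$ maps a neighborhood of
$\xi$ in $S$ into a smooth hypersurface with unit normal $\mathbf n$ at
$f(\xi)$, and that $f\cdot\mathbf n\le f(\xi)\cdot\mathbf n$ in $B$. Then
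\begin{equation}\label{sign}
J_f(\xi)=\frac{\partial(f\cdot\mathbf n)}{\partial|x|}(\xi)\;J_{f|S}(\xi),
\end{equation}
where the hypersurface is oriented by $\mathbf n$. The first factor is
non-negative. By Hopf's lemma it is positive unless $f\cdot\mathbf n$ is
constant.

The third fact concerns \emph{rescaling}. Let $\xi_j\in S$ and
$\rho_j\to0$. In suitably rotated coordinates $z=(x-\xi_j)/\rho_j$ the ball
converges to a half-space $\HH$. The rescaled Poisson kernel converges to
that of $\HH$, and is $O(|\zeta|^{-n})$ for bounded $z$ and large boundary
points $\zeta$. Suppose that the rescaled boundary data converge weakly as
measures, and that their total variation on $\{|\zeta|\le R\}$ is at most
$CR^{n-1}$ for $R\ge1$. Then their Poisson integrals converge to $P_\HH$ of
the limit. By the Schauder estimates, the convergence is $C^\infty$ up to
the boundary wherever the data converge in $C^\infty$. We pass to
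subsequences without further mention.

\subsection{A mapping onto a cylinder}

Fix a smooth non-decreasing function $w:[0,\infty)\to[0,1]$ with $w(s)=s$
near $0$ and $w(s)=1$ for $s\ge1$.

\begin{lemma}\label{cylinder}
Let $v_0\in(-1,1)$ and $\varepsilon\in(0,1)$. There are
$\lambda\in(0,1/2)$ and a smooth non-decreasing function $G(t)$, equal to
$\sign t$ for $s\le\lambda$, such that
$$W=P[w(s/\lambda^2)\theta]\quad\text{and}\quad U=P[G]$$
satisfy $J_{(W,U)}\ge0$ on $S$, $[J_{(W,U)}]>0$ on $\overline B$, and
$|U-v_0|<\varepsilon$ for $|x|\le1-\varepsilon$. If $v_0=0$, then $G$ is
odd.
\end{lemma}

\begin{proof}
Fix $0<\kappa<\min\{\varepsilon,1-|v_0|\}$ and a smooth non-increasing
function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$G=(1-\chi(s/\lambda))(v_0+\kappa t)+\chi(s/\lambda)\sign t.$$
This function is non-decreasing, and $U\to v_0+\kappa x_n$ locally
uniformly in $B$ as $\lambda\to0$. The set $\{s>\lambda^2\}$ is mapped into
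$\Theta\times\R$, and the set $\{s<\lambda\}$ into the planes
$\{x_n=\pm1\}$. Hence $J_{(W,U)}\ge0$ on $S$ by \eqref{sign}.

Suppose that $[J_{(W,U)}](x_j)\le0$ for some $\lambda=\lambda_j\to0$ and
$x_j\to x$. In each case below we find a limit mapping whose Jacobian $J$
has $[J]>0$ at the limit point. This contradicts Lemma~\ref{lsc}.

\smallskip
\noindent{\bf Case 1: $x\ne\pm e_n$.}
Near $x$ the mappings converge smoothly to $(W_*,v_0+\kappa x_n)$, where
$W_*=P[\theta]$. By symmetry, $W_*=R(r,x_n)x'/r$ with $r=|x'|$. Its
differential $\nabla'W_*$ in the variables $x'$ is symmetric, with
eigenvalues $R_r$ and $R/r$. On $S\setminus\{\pm e_n\}$ we have $R=1$, and
$R_r>0$ by Hopf's lemma. Also
$|\nabla W_*(x)|\le C/\dist(x,\{\pm e_n\})$. Since $n\ge3$, the harmonic
matrix $\nabla'W_*$ is therefore bounded in $L^{3/2}$ on the spheres
$|x|=\mathrm{const}$, and it is the Poisson integral of its boundary
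values. So it is positive definite on $\overline B\setminus\{\pm e_n\}$,
and $J=\kappa\det\nabla'W_*>0$.

\smallskip
\noindent{\bf Case 2: $x=e_n$.}
(The other pole is treated in the same way.) Rescale at $e_n$ by
$\rho_j=|x_j-e_n|+\lambda_j^2$, and write the new variable as $z=(z',-y)$.
Let $\ell=\lim\lambda_j^2/\rho_j$. The mappings $W$ converge to
$$W_\infty=P_\HH\big[w(|\zeta|/\ell)\,\zeta/|\zeta|\big].$$
If $\ell=0$, the factor $w$ is replaced by $1$, and the limit point has
$|z|=1$.

The differential of these boundary data is locally integrable, symmetric
and non-negative, and only its radial eigenvalue can vanish. Its Poisson
integral is $\nabla'W_\infty$. Thus $e\cdot(\nabla'W_\infty)e$ is a
positive harmonic function for every unit vector $e\in\R^{n-1}$. By Hopf's
lemma,
\begin{equation}\label{horizontal}
[\det\nabla'W_\infty]>0\quad\text{at the limit point.}
\end{equation}

Suppose first that $\lambda_j/\rho_j\to\infty$. On the scale $\lambda_j$
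the function $U$ converges smoothly to
$v_0+\kappa+(1-v_0-\kappa)P_\HH[\chi(|\zeta|)]$. At the origin this limit
has its maximum and a non-zero normal derivative. So on the smaller scale
$\rho_j$, positive multiples of $U-1$ converge to $-y$. Then
$J=\det\nabla'W_\infty$, and \eqref{horizontal} applies.

Otherwise $\lambda_j/\rho_j\to\ell'<\infty$ and $\ell=0$. Then
$$\frac{U-v_0-\kappa}{\rho_j+(\lambda_j/\rho_j)^{n-1}}
\longrightarrow U_\infty=-\alpha_1y+\alpha_2E,$$
where $\alpha_1,\alpha_2\ge0$ are not both zero. Here
$E=P_\HH[\chi(|\zeta|/\ell')]$ if $\ell'>0$, and $E=y/|z|^n$ if $\ell'=0$.
In either case $-z\cdot\nabla U_\infty$ is a positive harmonic function, so
it is at least $cy$ near the limit point. As $W_\infty$ is homogeneous of
degree zero,
$$J=\frac{-z\cdot\nabla U_\infty}{y}\,\det\nabla'W_\infty
\ge c\det\nabla'W_\infty ,$$
and \eqref{horizontal} applies again.
\end{proof}

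\subsection{A component with two boundary values}

From now on $W$, $U$ and $\lambda$ are fixed as in Lemma~\ref{cylinder},
and constants may depend on them. Define the smooth vector field $X$ on
$\overline B$ by
$$Xv=J_{(W,v)}.$$
On the zone $\Lambda=\{s>\lambda^2\}\subset S$ we have $W=\theta$. By
\eqref{sign}, $X$ is there a positive multiple of $\partial/\partial t$, so
it is tangent to the meridians. Put
$$Z=\{s\ge\lambda/2\}=\{t\in I\}\subset\Lambda ,$$
where $I$ is a closed symmetric interval.

For a smooth function $\sigma:\Theta\to I$ let
$$\Gamma_\sigma=\{t=\sigma(\theta)\},\qquad
g_\sigma=\sign(t-\sigma(\theta)),\qquad V_\sigma=P[g_\sigma].$$
Let $\mu_\sigma$ be the measure $d\theta$ lifted to $\Gamma_\sigma$, and let
$$M_\sigma(x)=\int|x-\xi|^{-n}\,d\mu_\sigma(\xi).$$
By \eqref{sign}, $XV_\sigma\ge0$ on $S\setminus\Gamma_\sigma$. We define
$$H_\sigma=[XV_\sigma]\ \text{ on }\overline B\setminus\Gamma_\sigma,
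\qquad H_\sigma=+\infty\ \text{ on }\Gamma_\sigma .$$

\begin{lemma}\label{commutator}
There are constants $A,c>0$, independent of $\sigma$, with the following
property. Suppose that
\begin{equation}\label{osc}
\int_Q|g_\sigma-(g_\sigma)_Q|\le A\,\mu_\sigma(4Q)
\end{equation}
for all caps $Q$ of radius at most $r_0$. Then
$H_\sigma\ge cM_\sigma-C(r_0)$ on $\overline B$.
\end{lemma}

\begin{proof}
It suffices to prove the estimate in $B$. Outside a fixed neighborhood of
$Z$ the functions $V_\sigma$ are uniformly bounded in $C^2$, and $M_\sigma$
is bounded. Since $XV_\sigma\ge0$ on $S\setminus Z$, the estimate holds
there.

Near $Z$ we may replace $X$ by its product with a cutoff function, and so
assume that $X$ is tangent to all of $S$. Letting $X$ act on both variables
of the Poisson kernel, we obtain
$$\frac{X_xP+X_\xi P}{P}=-\frac{2x\cdot X(x)}{1-|x|^2}
-n\,\frac{(x-\xi)\cdot(X(x)-X(\xi))}{|x-\xi|^2}.$$
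The right side is bounded. An integration by parts on $S$ therefore gives
\begin{equation}\label{comm}
\big|XP[g]-P[Xg]\big|\le C\,P[|g|]
\end{equation}
for every $g$ of bounded variation.

Fix $x$ near $Z$, and let $Q_j$, $j\ge0$, be the cap with center $x/|x|$
and radius $2^jy$. Apply \eqref{comm} to $g=g_\sigma-(g_\sigma)_{Q_0}$. As
$Xg\ge c\mu_\sigma$, we have $P[Xg](x)\ge c_1yM_\sigma(x)$ with a constant
$c_1>0$. On the other hand, the usual dyadic bound for the Poisson kernel
and a telescoping sum of the means give
\begin{align*}
P[|g|](x)&\le C\sum_{j\ge0}\frac{2^{-j}}{|Q_j|}
\int_{Q_j}|g_\sigma-(g_\sigma)_{Q_j}|\\
&\le CAy\sum_{2^jy\le r_0}\frac{\mu_\sigma(4Q_j)}{(2^jy)^n}+\frac{Cy}{r_0}
\le CAyM_\sigma(x)+\frac{Cy}{r_0}.
\end{align*}
It remains to choose $A$ small compared with $c_1$.
\end{proof}

For a cap $Q$ of radius $r$, the Poincar\'e inequality for functions of
bounded variation gives
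\begin{equation}\label{poincare}
\int_Q|g_\sigma-(g_\sigma)_Q|\le Cr\,\mathcal H^{n-2}(\Gamma_\sigma\cap Q)
\le Cr(1+\Lip\sigma)\,\mu_\sigma(Q).
\end{equation}
So \eqref{osc} holds for every $\sigma$ if $r_0$ is small enough.
Consequently
\begin{equation}\label{fixed}
H_\sigma\ge cM_\sigma-C,\qquad M_\sigma(x)\ge c\dist(x,\Gamma_\sigma)^{-2},
\end{equation}
with constants depending on a bound for $\Lip\sigma$. We shall see that for
oscillations of small amplitude, $r_0$ can be chosen independently of the
frequency.

We first define the oscillations. For large $N$ choose a maximal
$1/N$-separated subset of $\Theta$ which is symmetric about the origin.
Each of its Voronoi cells contains a ball of radius $1/(2N)$ and lies in a
ball of radius $1/N$. In every cell choose two disjoint balls, each having
the fraction $8^{2-n}$ of the measure of the cell. Fix a smooth radial bump
with values in $[0,1]$, compactly supported in the unit ball and equal to
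$1$ on the ball of radius $1/2$. Place a scaled copy of it on one of the
two balls, and its negative on the other. We do this so that the resulting
function $\varphi_N:\Theta\to[-1,1]$ is odd.

Then $\Lip\varphi_N\le CN$. As $N\to\infty$, the distribution of
$\varphi_N$ on a cell converges, uniformly in the cell, to a symmetric
probability measure $m$ on $[-1,1]$ with positive variance. Hence for every
continuous function $h$,
\begin{equation}\label{young}
\int_\Theta h(\theta,\varphi_N(\theta))\,d\theta\longrightarrow
\int_\Theta\int h(\theta,T)\,dm(T)\,d\theta .
\end{equation}

\begin{lemma}\label{step}
There is $a_0>0$ with the following property. Let
$\Psi:\Theta\times[-1,1]\to I$ be smooth, with
$0<\partial\Psi/\partial T\le a_0$, and put
$\sigma_N(\theta)=\Psi(\theta,\varphi_N(\theta))$. Then:
\begin{enumerate}
\item[(a)] $V_{\sigma_N}\to\int V_{\Psi(\cdot,T)}\,dm(T)$ locally uniformly
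in $B$;
\item[(b)] $H_{\sigma_N}\ge-C$ for all large $N$, uniformly when $\Psi$
ranges over a $C^2$-compact family of such functions;
\item[(c)] if $x_N\to x$ in $\overline B$, then
$$\liminf_{N\to\infty}H_{\sigma_N}(x_N)\ge
\int H_{\Psi(\cdot,T)}(x)\,dm(T).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating a test function first in $t$ and using \eqref{young}, we see
that $g_{\sigma_N}\to\int g_{\Psi(\cdot,T)}\,dm(T)$ weakly. This proves (a).

Consider the two bands
$$\Sigma_-=\{\Psi(\theta,-1)\le t\le\Psi(\theta,0)\},\qquad
\Sigma_+=\{\Psi(\theta,0)\le t\le\Psi(\theta,1)\},$$
and their union $\Sigma$. They are closures of smooth domains in $S$. So
there is $r_0>0$, uniform on compact families of $\Psi$, such that for
$r\le r_0$ each band is a union of closed caps of radius $r$. In the rest
of this paragraph and in the next one, $c$, $C$ and $C_0$ do not depend on
$\Psi$, $a_0$ or $N$. For large $N$ we have
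\begin{equation}\label{lip}
1+\Lip\sigma_N\le Ca_0N .
\end{equation}
We claim that for a suitable $C_0$, every cap $Q$ which meets $\Sigma$ and
has radius $r\in[C_0/N,r_0]$ satisfies
\begin{equation}\label{density}
\mu_{\sigma_N}(4Q)\ge cr^{n-1}/a_0 .
\end{equation}

Suppose, say, that $Q$ meets $\Sigma_+$. Then $4Q\cap\Sigma_+$ contains a
cap of radius $r$. In the coordinates $(t,\theta)$ it therefore contains a
product $I_0\times Q_0$ of an interval of length $cr$ and a ball of radius
$cr$. If $C_0$ is large, $Q_0$ contains at least $c(rN)^{n-2}$ of the balls
which carry a positive bump. On the outer half of each radius of such a
ball, $\varphi_N$ passes from $1$ to $0$, so $\sigma_N$ passes over all of
$I_0$. By \eqref{lip} it spends a length at least $cr/(a_0N)$ in $I_0$.
Integration in polar coordinates gives
$$\mu_{\sigma_N}(I_0\times Q_0)\ge
c(rN)^{n-2}\cdot N^{3-n}\cdot\frac r{a_0N},$$
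which is \eqref{density}. For $\Sigma_-$ we use the negative bumps. Now
\eqref{osc} holds for all radii $r\le r_0$, with $Ca_0$ in place of $A$.
For $r\le C_0/N$ this follows from \eqref{poincare} and \eqref{lip}. For
larger $r$, either $Q$ misses $\Sigma$ and $g_{\sigma_N}$ is constant on
$Q$, or \eqref{density} applies. We fix $a_0$ so that $Ca_0\le A$.

By Lemma~\ref{commutator},
\begin{equation}\label{uniform}
H_{\sigma_N}\ge cM_{\sigma_N}-C(r_0),
\end{equation}
which proves (b). If $x\in\Sigma$, then \eqref{density} gives
$\liminf M_{\sigma_N}(x_N)\ge c/r$ for every $r\le r_0$. By \eqref{uniform}
the left side in (c) is then $+\infty$. If $x\notin\Sigma$, then either
$x\in B$, or all the boundary functions involved equal the same constant
near $x$. The convergence in (a) is then $C^\infty$ near $x$, and (c)
follows from Lemma~\ref{lsc}.
\end{proof}

\begin{lemma}\label{twovalued}
There is a smooth function $\sigma:\Theta\to I$ such that $H_\sigma>0$ on
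$\overline B$ and $|V_\sigma-v_0|<\varepsilon$ for $|x|\le1-\varepsilon$.
If $v_0=0$, then $\sigma$ can be taken odd.
\end{lemma}

\begin{proof}
Call a random function $\sigma$ \emph{admissible} if its expectations
satisfy
$$\mathbb EH_\sigma>0\ \text{ on }\overline B,\qquad
|\mathbb EV_\sigma-v_0|<\varepsilon\ \text{ for }|x|\le1-\varepsilon .$$
We need an admissible function which is not random. We begin with a random
constant $a\in I$. By \eqref{fixed} and Lemma~\ref{lsc}, the function
$(a,x)\mapsto H_a(x)$ is bounded below and lower semicontinuous on
$I\times\overline B$.

Let $\nu_0$ be the probability measure $\frac12G'(a)\,da$ on $I$. Then
$U=\int V_a\,d\nu_0$, so Lemma~\ref{cylinder} gives
$$\int H_a\,d\nu_0=[XU]\ge c>0\quad\text{on }\overline B\setminus Z .$$
Let $\nu$ be a convex combination of $\nu_0$ and the uniform distribution
on $I$, the latter with a small positive weight. Then $\int H_a\,d\nu$ is
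still positive on $\overline B\setminus Z$, and it is $+\infty$ on $Z$ by
\eqref{fixed}. So a random constant with law $\nu$ is admissible.

The density of $\nu$ is smooth and positive on $I$. Hence the increasing
function $\Phi:\R\to I$ which carries the centered normal law with the
variance of $m$ to $\nu$ is smooth, and $0<\Phi'\le C$. It is odd if
$v_0=0$. Let $T_1,\dots,T_L$ be independent with law $m$. By the central
limit theorem, the law of
$$\Phi\big((T_1+\dots+T_L)/\sqrt L\big)$$
converges weakly to $\nu$. By lower semicontinuity and the compactness of
$\overline B$, this random constant is admissible for large $L$. Fix such
an $L$ with $\sup\Phi'\le a_0\sqrt L$.

We now replace the variables $T_k$ by oscillations, one at a time. We claim
that for $k=0,\dots,L$ there is a smooth odd function $\omega_k$ on
$\Theta$ such that
$$\Phi\big((\omega_k(\theta)+T_{k+1}+\dots+T_L)/\sqrt L\big)$$
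is admissible. We take $\omega_0=0$. Given $\omega_k$ with $k<L$, put
$\omega_{k+1}=\omega_k+\varphi_N$. Lemma~\ref{step} applies to the compact
family
$$\Psi_b(\theta,T)=\Phi\big((\omega_k(\theta)+T+b)/\sqrt L\big),
\qquad |b|\le L,$$
where $b$ stands for $T_{k+2}+\dots+T_L$. By (a), the second condition of
admissibility holds for large $N$. Suppose the first fails at points
$x_N\to x$, along a sequence of $N$. Then (b), (c) and Fatou's lemma show
that it fails for $\omega_k$ at $x$, a contradiction. This proves the
claim, and $\sigma=\Phi(\omega_L/\sqrt L)$ is the required function.
\end{proof}

\subsection{Filling the convex domain}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $p=0$, and let $\varrho$ be the radial function of $\Omega$. At
a critical point $\xi\in S$ of $\varrho(\xi)/\varrho(-\xi)$, the tangent
planes of $\partial\Omega$ at the two ends of the chord in the direction
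$\xi$ are parallel. After a linear change of the target we may assume that
this chord is vertical and the two planes are horizontal. Near its ends,
$\partial\Omega$ consists of the graphs of smooth functions $u_\pm(x')$,
with $u_-(0)<0<u_+(0)$. Write
$$u_\pm(0)=c_0(\pm1-v_0),\qquad c_0>0,\quad -1<v_0<1 .$$
Given $\varepsilon\in(0,1)$, take $W$ and $\sigma$ from
Lemmas~\ref{cylinder} and \ref{twovalued}. Write $V$, $\Gamma$, $M$ for
$V_\sigma$, $\Gamma_\sigma$, $M_\sigma$. We shall approximate the mapping
$(0,c_0(V-v_0))$, locally uniformly in $B$, by harmonic diffeomorphisms of
$\overline B$ onto $\overline\Omega$. Since $\varepsilon$ is arbitrary,
this gives $f_j\to0$, and the interior gradient estimate then gives
$\nabla f_j\to0$.

\smallskip
\noindent{\bf Step 1: a needle.}
Let $S_\pm=\{g_\sigma=\pm1\}$. For small $\eta>0$ define
$$F_0=(\eta W,u_\pm(\eta W))\quad\text{on }S_\pm .$$
This mapping takes its values in $\partial\Omega$, and its tangential
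Jacobian is non-negative. We have $P[F_0]=(\eta W,U_\eta)$, where
$$U_\eta=c_0(V-v_0)+P[e],\qquad
e=e_\pm:=u_\pm(\eta W)-u_\pm(0)\ \text{ on }S_\pm .$$
By \eqref{sign}, $XU_\eta\ge0$ on $S\setminus\Gamma$. We claim that for
small $\eta$,
\begin{equation}\label{needle}
[XU_\eta]>0\quad\text{on }\overline B\setminus\Gamma .
\end{equation}

The functions $e_\pm$ are smooth on all of $S$, are $O(\eta)$ in every
$C^k$ norm, and satisfy $Xe_\pm=0$ on $\Lambda$. So
$|XP[e_\pm]|\le C\eta y$ near $\Gamma$. Let $x\in B$ be near $\Gamma$ with,
say, $x/|x|\in\overline{S_+}$. Write $e=e_++(e_--e_+)\mathbf 1_{S_-}$ and
apply \eqref{comm} to the second term. Since
$P[\mathbf 1_{S_-}](x)\le Cy/\dist(x,\Gamma)\le CyM(x)$, we obtain
$$|XP[e](x)|\le C\eta yM(x).$$
By \eqref{fixed}, $XV\ge cyM$ in a neighborhood of $\Gamma$. Thus
\eqref{needle} holds for small $\eta$ in a neighborhood of $\Gamma$ which
does not depend on $\eta$. Outside it, $XU_\eta\to c_0XV$ in $C^1$ as
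$\eta\to0$, and \eqref{needle} follows from $H_\sigma>0$ and
Lemma~\ref{lsc}. We now fix a small $\eta$.

\smallskip
\noindent{\bf Step 2: opening the jump.}
Use on $\partial\Omega$ the coordinates $(\psi,\theta)$, where
$\psi\in[0,\pi]$ is the angle with $-e_n$. In these coordinates $F_0$
preserves $\theta$, and $\psi$ is non-decreasing along each meridian. On
$\Lambda\cap S_\pm$ we have $\psi=\psi_\pm(\theta)$, with smooth functions
$\psi_-<\psi_+$. Fix a smooth non-decreasing function $\beta$ with
$\beta(a)=1$ for $a\ge1$ and $\beta(-a)=1-\beta(a)$. For small $\delta>0$
let $F_\delta:S\to\partial\Omega$ equal $F_0$ outside the belt
$|t-\sigma(\theta)|\le\delta$. In the belt let it preserve $\theta$ and
have
$$\psi=\psi_-(\theta)+(\psi_+(\theta)-\psi_-(\theta))\,
\beta\Big(\frac{t-\sigma(\theta)}\delta\Big).$$
Then $F_\delta$ is smooth, and $f_\delta=P[F_\delta]$ has
$J_{f_\delta}\ge0$ on $S$. The first $n-1$ components of $F_\delta$ are
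\begin{equation}\label{excess}
\eta W+q\Big(\theta,\frac{t-\sigma(\theta)}\delta\Big)\theta ,
\end{equation}
where $q(\theta,a)$ is smooth and vanishes for $|a|\ge1$. By convexity
$q\ge0$, and $q(\theta,\cdot)\not\equiv0$ because $\eta$ is small.

We claim that $[J_{f_\delta}]>0$ on $\overline B$ for small $\delta$.
Suppose that this fails at points $x_j\to x$, with $\delta=\delta_j\to0$.
Away from $\Gamma$ we have $f_\delta\to P[F_0]$ smoothly. So $x\in\Gamma$,
by \eqref{needle} and Lemma~\ref{lsc}.

Let $\xi_j\in\Gamma$ be nearest to $x_j$, and let $\theta_j$ be its
$\theta$-coordinate. Rescale at $\xi_j$ by $\rho_j=|x_j-\xi_j|+\delta_j$,
and let $\ell=\lim\delta_j/\rho_j$. In the limit half-space use orthogonal
coordinates $z=(\tau,d,y)$. Here $\tau\in\R^{n-2}$ is tangent to $\Gamma$,
and $d$ is tangent to $S$ and positive on the side of $S_+$. Split
$f_\delta$ into its \emph{radial} component along $\theta_j$, its
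\emph{angular} component in $\theta_j^\perp\subset\R^{n-1}$, and its
\emph{vertical} component. The part of the rescaled belt within distance
$R\ge1$ of the origin has measure at most $C(\delta_j/\rho_j)R^{n-2}$. This
bound justifies the following limits.

Let $\mathcal L$ be the differential of the angular component of $W$ at
$x$. It is invertible on the $\tau$-plane, because $\Gamma$ is a graph over
$\Theta$. Let $q_0(d)$ be the limit of the rescaled factor $q$, so that
$q_0=0$ if $\ell=0$. By \eqref{excess}, the angular component divided by
$\rho_j$ converges to
$$\eta\mathcal Lz+P_\HH[q_0(d)\mathcal L(\tau,d,0)]
=(\eta+P_\HH[q_0])\,\mathcal L(\tau,0,0)+(\text{a function of }d,y).$$
We show below that the radial and vertical components, suitably normalized,
converge to functions $r(d,y)$ and $u(d,y)$. The Jacobian of the limit
mapping is then a positive smooth function times
\begin{equation}\label{cross}
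r_du_y-r_yu_d .
\end{equation}
For the sign, note that the frame (outer normal, $\theta$-directions,
$\partial/\partial t$) has the same orientation as the frame (radial,
angular, vertical).

\smallskip
\noindent{\bf Case 1: $\ell=0$.}
The limit point has $d^2+y^2=1$. Up to an additive constant and a positive
factor, the vertical component converges to $u=\arctan(d/y)$. The function
$W\cdot\theta_j$ takes its maximum $1$ at $\xi_j$, with normal derivative
bounded away from zero. The rescaled function
$(\rho_j/\delta_j)\,q\,\theta\cdot\theta_j$ converges weakly to a positive
multiple of Lebesgue measure on $\{d=0\}$. Subtract $\eta$ from the radial
component and divide by $\rho_j+\delta_j/\rho_j$. The limit is
$$r=-\alpha_1y+\frac{\alpha_2y}{d^2+y^2},$$
where $\alpha_1,\alpha_2\ge0$ are not both zero. So \eqref{cross} equals
$$-\frac{d\,r_d+y\,r_y}{d^2+y^2}
=\frac{\alpha_1y}{d^2+y^2}+\frac{\alpha_2y}{(d^2+y^2)^2}.$$

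\smallskip
\noindent{\bf Case 2: $\ell>0$.}
No normalization is needed. The pair $(r,u)$ is the Poisson integral, in
the half-plane of $\zeta=d+iy$, of a smooth curve $(r_0,u_0)$ which is
constant near $\pm\infty$. This curve runs counterclockwise along a
meridian section of $\partial\Omega$. The tangent of the section turns by
exactly $\pi$ between the two ends of the vertical chord. Hence
$$k(a,b):=r_0'(a)u_0'(b)-r_0'(b)u_0'(a)\ge0\qquad\text{for }a<b.$$
Also $k\not\equiv0$, since the curve begins and ends on the line $r=\eta$
and does not stay on it. We have
$$r_d=\frac1\pi\int\frac{y\,r_0'(a)}{|a-\zeta|^2}\,da,\qquad
r_y=\frac1\pi\int\frac{(a-d)\,r_0'(a)}{|a-\zeta|^2}\,da,$$
and the same formulas for $u$. As in the classical
Rad\'o--Kneser--Choquet theorem (see \cite{Duren}), convexity now makes the
Jacobian positive: \eqref{cross} equals
$$\frac y{\pi^2}\iint_{a<b}
\frac{(b-a)\,k(a,b)}{|a-\zeta|^2\,|b-\zeta|^2}\,da\,db .$$

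In both cases the limit Jacobian is at least $cy$ near the limit point.
This contradicts Lemma~\ref{lsc} and proves the claim. We fix a small
$\delta$.

\smallskip
\noindent{\bf Step 3: a diffeomorphism of the boundary.}
In the definition of $F_\delta$ replace the angle $\psi$ everywhere by
$(1-\gamma)\psi+\gamma\arccos(-t)$, where $\gamma>0$ is small. Call the new
mapping $F$. It preserves $\theta$, and its angle has positive derivative
along the meridians. Identify $\partial\Omega$ with $S$ by radial
projection. In normal coordinates at either pole, $F$ is a convex
combination of $F_\delta$ and the identity, and the differential of
$F_\delta$ at the pole is a positive multiple of the identity. So $F$ is a
smooth diffeomorphism of $S$ onto $\partial\Omega$, and $F\to F_\delta$ in
$C^\infty$ as $\gamma\to0$.

Let $f=P[F]$. Then $J_f>0$ on $S$ by \eqref{sign}. For small $\gamma$ we
have $J_f>0$ in $B$, by Step~2 and Lemma~\ref{lsc}. Thus $f:B\to\Omega$ is
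a proper local diffeomorphism, hence a covering of a simply connected
domain. It follows that $f$ is a diffeomorphism of $\overline B$ onto
$\overline\Omega$. If $\eta$, $\delta$, $\gamma$ are chosen small in this
order, then $f$ is as close to $(0,c_0(V-v_0))$ as we wish on
$\{|x|\le1-\varepsilon\}$.

Finally, if $\Omega=-\Omega$, then $v_0=0$ and $W$, $\sigma$ are odd. Hence
$F_0$, $F_\delta$, $F$ and $f$ are odd.
\end{proof}

Corollary~\ref{ball} is the case $\Omega=B$, $p=0$.

\subsection{The plane}

\begin{proof}[Proof of Theorem~\ref{plane}]
Since $\Omega$ is connected and not convex, it contains two segments with a
common endpoint such that the segment joining their other endpoints leaves
$\Omega$. Extending the two segments slightly, we obtain a closed triangle
with two sides in $\Omega$ whose interior meets $\mathbb C\setminus\Omega$.
Choose coordinates $u+iv$ so that the third side lies on $\{v=0\}$ and the
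triangle lies below it. For small $c>0$, the minimum of $v-cu^2$ over the
points of the triangle outside $\Omega$ is attained in the interior of the
triangle.

The theorem is invariant under affine changes of the target. So we may
assume that $0\notin\Omega$ and that, for some $r>0$,
$$\{|u|<r,\ |v|<r\}\setminus\Omega\subset\{v\ge cu^2\}.$$
Put $a=r/2$ and $\Omega_k=\{u+ikv:u+iv\in\Omega\}$. Let $\phi_k$ map the
unit disk conformally onto $\Omega_k$, with $\phi_k(0)=a$. Then
$$f_k=\operatorname{Re}\phi_k+\frac ik\operatorname{Im}\phi_k$$
is a harmonic diffeomorphism onto $\Omega$, with $f_k(0)=a$ and
$|\nabla f_k|=|\phi_k'|$.

Every compact subset of the slit strip $D=\{|u|<r\}\setminus i[0,\infty)$
lies in $\Omega_k$ for large $k$. Hence the lower limit of the Green
functions of $\Omega_k$ with pole $a$ is at least the Green function of
$D$. At the point $-i\varepsilon$ near the tip of the slit, the latter is
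at least $c\sqrt\varepsilon$. So for fixed small $\varepsilon$ and large
$k$, the point $z_k=\phi_k^{-1}(-i\varepsilon)$ satisfies
$1-|z_k|^2\ge c\sqrt\varepsilon$. As $0\notin\Omega_k$, Koebe's one-quarter
theorem gives
$$|\phi_k'(z_k)|\le\frac{4\varepsilon}{1-|z_k|^2}\le C\sqrt\varepsilon .$$
Since $\varepsilon$ is arbitrary, $\inf|\nabla f_k|\to0$.
\end{proof}

\subsection{Remarks}
The mappings in Corollary~\ref{ball} are smooth diffeomorphisms of the
closed ball, so each of them is quasiconformal and bi-Lipschitz. Their
distortion tends to infinity as $\varepsilon\to0$. Thus the best constant
$c(K)$ in the inequality $|\nabla f(0)|\ge c(K)$ for the three-dimensional
ball is positive by \cite{KZ}, but tends to zero as $K\to\infty$. In the
plane it stays above $1/\pi$.

The construction makes $\nabla f$ arbitrarily small, but not zero. We do
not know whether the whole differential of a harmonic homeomorphism in
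$\R^3$ can vanish at a point. The method also gives no information about
mappings of fixed distortion in dimensions $n\ge4$.

\end{document}
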